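\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Oo}{\Omega_{\rm out}}
\newcommand{\Oi}{\Omega_{\rm in}}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Refocusing after shock collision and the small data threshold for nonlinear elastic wave equations with viscoelastic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three dimensional elastic waves with viscosity $\nu$ and with the quadratic term that violates the null condition. We find a fixed smooth, compactly supported profile whose multiple of size $\e$ generates a strain of size independent of $\e$ whenever $\nu\le e^{-C/\e}$. The growth occurs after shocks have formed: two outgoing shocks collide, and the tail of the reflected rarefaction focuses at the origin. Conversely, solutions are global and remain $O(\e)$ if $\e\log(1/\nu)$ is small. Thus the threshold for smallness has the exact order $1/\log(1/\nu)$.
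\end{abstract}

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\partial_t^2u-\mu\Delta u-(\lambda+\mu)\nabla\dv u-\nu\Delta\partial_tu=\nabla(\dv u)^2,\qquad t>0,\ x\in\R^3,\\
&u(0)=\e f_0,\qquad \partial_tu(0)=\e f_1,
\end{aligned}\right.
\end{equation}
where $\mu$, $\lambda+2\mu$, $\nu$ and $\e$ are positive and $f_0,f_1\in C_0^\infty(\R^3)^3$. By rescaling we may assume $\lambda+2\mu=1$, and a nonzero coefficient in front of the nonlinearity can be removed in the same way. Among the quadratic terms of isotropic elasticity, $\nabla(\dv u)^2$ is the one excluded by the null condition of Agemi \cite{Ag} and Sideris \cite{Si}.

For fixed $\nu$, small solutions are well understood. Ponce \cite{Po} obtained global solutions when $\lambda+\mu=0$. Kagei and Takeda \cite{KT} treated general Lam\'e constants and general quadratic terms, and proved smoothing estimates and convergence to diffusion waves. In these results the admissible size of the data depends on $\nu$. For $\nu=0$, John \cite{J1,J2} showed that small solutions exist for a time $e^{1/(C\e)}$, and that small radial solutions do break down. Between the two cases lies the work of Jonov and Sideris \cite{JS} on the scalar equation. When the null condition fails, they obtain global solutions for $\e\ll\nu$.

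It is natural to ask whether $\e$ has to depend on $\nu$ at all. The singularity in the inviscid problem is an extremely weak shock, and viscosity resolves such shocks. Moreover, Landau's picture \cite{La} predicts that the solution simply goes on decaying as an $N$-wave. For irrotational gas dynamics this was confirmed by Ginsberg and Rodnianski \cite{GR}, for data that are already close to an $N$-wave. One might therefore expect the strain to remain $O(\e)$ uniformly in $\nu$. Our main result is that this is false.

\begin{thm}\label{thm:1}
There exist radial vector fields $f_0,f_1\in C_0^\infty(\R^3)^3$ and positive constants $d_*,C_*,\e_*$ with the following property. If
\[
0<\e\le\e_*,\qquad 0<\nu\le e^{-C_*/\e},
\]
then the smooth solution of \eqref{eq:main} satisfies $\|\dv u(t)\|_{L^\infty}>d_*$ at some time $t\le e^{C_*/\e}$ in its interval of existence.
\end{thm}

The exponential relation between $\nu$ and $\e$ is optimal. No symmetry is assumed in the next theorem.

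\begin{thm}\label{thm:2}
For all $f_0,f_1\in C_0^\infty(\R^3)^3$ there exist $c_*,C>0$ such that, if $0<\nu\le1/2$ and $\e\log(1/\nu)\le c_*$, then the solution of \eqref{eq:main} is global and $\sup_{t\ge0}\|\nabla u(t)\|_{L^\infty}\le C\e$.
\end{thm}

\begin{cor}
Take the data of Theorem \ref{thm:1}. Let $\e(\nu)$ be the supremum of those $\e'$ such that, for every $\e\le\e'$, the solution is global and $|\dv u|\le d_*$. Then, as $\nu\to0$,
\[
\frac{C^{-1}}{\log(1/\nu)}\le\e(\nu)\le\frac{C}{\log(1/\nu)}.
\]
\end{cor}

\begin{rem}
The profile and its support are fixed in Theorem \ref{thm:1}, so the converging wave that causes the growth must be created by the solution itself. This happens as follows. The outgoing pulse obeys the Burgers equation in the slow time $\e\log t$. We choose it so that two shocks form and collide at a radius $T$ with $\log T$ of order $1/\e$. The collision reflects a centred rarefaction of strength about $T^{-3}$. This wave reaches the origin with width about $T^{-2}$ and strain of order $-1/\log T$.

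Relative to that state, the tail of the rarefaction is a compression. Its slope obeys a Riccati equation in $\log(1/r)$, which blows up at $r=T^{-5+o(1)}$. Near the origin, unlike in the wave zone, this slope and the strain have the same size. Hence the strain becomes of order one.
\end{rem}

\begin{rem}
Several ingredients have predecessors. Riccati equations along characteristics go back to Lax \cite{Lax}. The local development of a shock from smooth data was studied in \cite{Le,Yin,CL}; we give a self-contained construction because we need estimates over exponentially long times. A secondary shock behind a converging rarefaction is familiar in blast waves \cite{Fr}.

The viscous shock layers are controlled by the weighted relative entropy method with shifts of Kang and Vasseur \cite{KV}, in a form close to \cite{KVW}. For the inviscid limit in one dimension, see \cite{CKV} for small BV solutions, \cite{LWW} for two colliding shocks, and \cite{ACG} for shock formation. Theorem \ref{thm:2} combines the space-time estimates of \cite{KSS,MS} with Leray's argument for eventual regularity \cite{Ler}.
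\end{rem}

\begin{rem}
For radial motions, the elastic part of \eqref{eq:main} is exactly that of the frame-indifferent isotropic energy $\mu|\mathsf E|^2+\frac\lambda2(\operatorname{tr}\mathsf E)^2+\frac13(\operatorname{tr}\mathsf E)^3$, where $\mathsf E$ is the right stretch tensor minus the identity. We do not treat other materials. We also stress that Theorem \ref{thm:1} asserts loss of smallness, not blow-up of the viscous solution, and that we do not determine the best constants $c_*$ and $C_*$.
\end{rem}

Section 2 reduces the radial problem to a $p$-system and collects identities along characteristics. Sections 3 and 4 construct the outgoing and the reflected inviscid waves. In Section 5 we compare them with the viscous solution and prove Theorem \ref{thm:1}. Theorem \ref{thm:2} is proved in Section 6.

\section{Preliminaries}

\subsection{Notation}
Constants $C$ are independent of $\e$ and $\nu$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. Unless stated otherwise, $o(1)$ refers to $\e\to0$. We write $\partial=(\partial_t,\nabla)$, $r=|x|$ and
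\[
d=\dv u,\quad \sigma=d+d^2,\quad c=\sqrt{1+2d},\quad \ell=\int_0^dc,\quad \psi=c\ell-\sigma,\quad k=\frac1{2c^4}=\frac1{2(1+4\sigma)}.
\]
Note that $\psi'(d)=\ell/c$, so that $\psi=O(d^2)$.

\subsection{Local existence and radial solutions}
\begin{lem}\label{lem:loc}
For $\nu>0$, problem \eqref{eq:main} has a unique maximal smooth solution with values in $H^\infty$. If its existence time is finite, then $\|d(t)\|_{L^\infty}$ is unbounded.
\end{lem}
\begin{proof}
With the right side written as $\nabla(d^2)$, the linear energy estimate bounds the time derivative of the $H^n$ energy by $C\nu^{-1}\|d^2\|_{H^n}^2$. For $n\ge2$, both claims follow from the contraction principle and $\|d^2\|_{H^n}\le C\|d\|_{L^\infty}\|d\|_{H^n}$.
\end{proof}

A radial solution has the form $u=\nabla\Phi(t,r)$ with $\Phi_{tt}=\sigma+\nu\Delta\Phi_t$. Put $V=rd$, $Z=(r\Phi_t)_r$ and $U=(V,Z)$. Then $U(t)\in L^2(0,\infty)$ and
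\begin{equation}\label{eq:p}
V_t=Z_r,\qquad Z_t=\bigl(S(r,V)+\nu Z_r\bigr)_r,\qquad S(r,V)=V+\frac{V^2}r,
\end{equation}
with $V=Z_r=0$ at $r=0$.

\subsection{Identities along characteristics}
Let $\nu=0$. The Riemann invariants $w=r\ell-Z$ and $z=r\ell+Z$ satisfy
\begin{equation}\label{eq:RI}
w_t+cw_r=\psi,\qquad z_t-cz_r=-\psi .
\end{equation}
The fields $L_\pm=r(\partial_r\pm c^{-1}\partial_t)$ differentiate with respect to $\log r$ along the outgoing $(+)$ and incoming $(-)$ characteristics. Define
\[
P=z_t,\qquad Q=-w_t,\qquad A=P-\sigma,\qquad D=P-Q,\qquad Y=L_+P.
\]
Then
\begin{equation}\label{eq:Ut}
V_t=\frac D{2c},\qquad Z_t=(r\sigma)_r=\frac{P+Q}2,\qquad Z_t+cV_t=P.
\end{equation}
If the incoming characteristics are labelled by $m$, let $J=\partial t/\partial m$ at fixed $r$. Along an outgoing characteristic we then have $dr=\frac c2J\,dm$.

\begin{lem}\label{lem:id}
A $C^2$ solution of \eqref{eq:RI} satisfies
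\begin{align}
&L_+(r\sigma)=rP,\qquad L_-P=-kAD,\qquad L_+Q=k(Q-\sigma)D,\label{eq:ric}\\
&L_+A=Y-A,\qquad L_+D=Y-k(Q-\sigma)D,\label{eq:AD}\\
&L_-Y=(1-3kA)Y+k(2+7kA)AD,\label{eq:Y}\\
&L_-J=kDJ,\qquad L_-(PJ)=kD\sigma J.\label{eq:J}
\end{align}
\end{lem}
\begin{proof}
By \eqref{eq:Ut}, $L_+\sigma=P-\sigma$ and $L_-\sigma=Q-\sigma$. Differentiate \eqref{eq:RI} in $t$ and use $z_r-\ell=(P-\sigma)/c$ and $w_r-\ell=(Q-\sigma)/c$. This gives \eqref{eq:ric}, hence \eqref{eq:AD}. Since $d\log c/d\sigma=2k$, we have
\[
[L_-,L_+]=\bigl(1-k(2A-D)\bigr)(L_+-L_-).
\]
Applying this to $P$, with $dk/d\sigma=-8k^2$, gives \eqref{eq:Y}. Finally, \eqref{eq:J} follows by differentiating $dt/dr=-1/c$ in $m$.
\end{proof}

We use the classical local theory of the Goursat problem and of the mixed problem for \eqref{eq:RI} in $r\ge\rho>0$ \cite{LY}. Lipschitz data are covered by approximation. The solution can be continued as long as $|d|$ is small and $P,Q$ are bounded. It is $C^2$ away from the characteristics issuing from singular points of the data, and their reflections. Across an outgoing characteristic $P$ and $Y$ are continuous, and across an incoming one $Q$ is continuous.

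\section{Estimates for the outgoing wave}

\subsection{The initial data}
Let $\omega$ be smooth, even and supported in $[-1,1]$, with $\omega(0)=1$, $\omega''(0)<0$ and $\omega'<0$ on $(0,1)$. Put $s_*=4/\int_0^1\omega>4$. Choose $R$ large, points $a_1=a_2+6$, and $\phi\in C_0^\infty(1,R)$ such that $\int\phi=\int\alpha\phi\,d\alpha=0$ and
\[
\phi'(\alpha)=-\omega(\alpha-a_1)-\tfrac12\omega(\alpha-a_2)\ \text{ on }[a_2-3,a_1+5],\qquad |\phi'|\le\frac1{2s_*}\ \text{ elsewhere}.
\]
The two moments can be adjusted by adding wide, flat bumps. Then $\phi=\Psi''$ with $\Psi\in C_0^\infty(1,R)$. We take
\[
f_0=\nabla(\Psi(r)/r),\qquad f_1=-\nabla(\Psi'(r)/r),\qquad\text{so that}\quad U(0)=\e(\phi,-\phi).
\]

The Burgers flow with characteristics $\alpha+s\phi(\alpha)$ has two shocks. Shock $i$ is born at $s=i$ and absorbs the labels $|\alpha-a_i|<B_i(s)$, where $B_i>0$ solves $B_i=\frac si\int_0^{B_i}\omega$. For $s>i$ we have $1+s\phi'>0$ at its edges. The shocks collide at $s=s_*$, when $B_1=4$ and $B_2=2$.

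\subsection{Formation and collision of two shocks}
Let $r=\Gamma(t)$ be the outgoing characteristic from $(0,1)$.

\begin{prop}\label{prop:out}
For small $\e$ there are $t_1<t_2<t_3$ and $T=t_3+O(1)$, with $\e\log t_i\to i$ for $i=1,2$ and $\e\log T\to s_*$, and a weak solution $U$ of \eqref{eq:p} with $\nu=0$ in $\Oo=\{0\le t\le4T,\ r\ge\Gamma(t)\}$. It vanishes for $r\ge R+t$.

Its discontinuities are two shocks $r=\gamma_i(t)$, born at the times $t_i$. They meet at $(t_3,T)$, after which only $\gamma_1$ continues. From this point issues a fan of incoming characteristics, labelled by $m\in[0,\Theta]$, where $\Theta\asymp\e^3T^{-2}$. With $\tau_i=\min\{1,\e\log(t/t_i)\}$, the following hold.
\begin{itemize}
\item[\rm(i)] $\Gamma(t)=t+O(1)\asymp1+t$ and $|U|\le C\e$. Outside the fan, $|P|\le C\e^2r^{-2}$. In the fan, $-P\asymp T/(t-t_3)$. The fan has width $O(\Theta(t-t_3)/T)$ and leaves $\Oo$ before the time $t_3+C$.
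\item[\rm(ii)] The speeds $\kappa_i=\dot\gamma_i$ and the strengths $\delta_i=V(\gamma_i-)-V(\gamma_i+)$ satisfy
\[
\delta_i\asymp\e\sqrt{\tau_i},\qquad|\dot\delta_i|+t|\dot\kappa_i|\le\frac{C\e}{t\sqrt{\tau_i}},\qquad\gamma_1-\gamma_2\asymp\e\log\frac{t_3}t\quad(t_2\le t<t_3).
\]
\item[\rm(iii)] On $\Gamma$ we have $|Q|+|\sigma|\le C\e^2$. On the part of $\Gamma$ in the fan, $PJ=-1+o(1)$ and $|Y|\le Cr|P|^3$. On the rest of $\Gamma$,
\[
|Y|\le C\e^2\Bigl(1+\sum_{t_i'<t}\frac r{t-t_i'}\Bigr),
\]
where $t_i'$ $(i=1,2)$ is the time at which the incoming characteristic through the $i$-th birth point meets $\Gamma$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1. Characteristic coordinates.}
Label the outgoing characteristics by their initial position $\alpha\in I=[1,R]$. Label the incoming ones by the radius $\beta\ge R$ at which they cross $r=R+t$. In this section put $x=r-t$ and $s=\e\log\beta$. Then \eqref{eq:RI} becomes
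\begin{align}
t_\alpha&=-\frac{x_\alpha}{1+c},& z_\alpha&=-\psi t_\alpha,\label{eq:al}\\
x_\beta&=(c-1)t_\beta,& w_\beta&=\psi t_\beta,\label{eq:be}
\end{align}
where $r=x+t$ and $\ell(d)=(w+z)/2r$. These equations make sense whatever the sign of $x_\alpha$. We call a solution defined for all $\alpha\in I$ a \emph{sheet}. Estimates on sheets are understood in $C^n(I)$ with $n=6$.

Below $\beta=R$ the classical solution differs from the linear one by $O(\e^2)$, with its derivatives. So $w=2\e\phi+O(\e^2)$ and $x=\alpha+O(\e)$ on $\beta=R$. Sheet $0$ has these initial values, and $(t,z)=(\beta-R,0)$ at $\alpha=R$.

Shock $i$ joins a label $\alpha_i^+$ of sheet $i-1$ to a label $\alpha_i^-<\alpha_i^+$ of sheet $i$. The labels in between are discarded; the remaining ones are called physical. Write $[\,\cdot\,]$ for the value behind $(-)$ minus the value ahead $(+)$. The Rankine--Hugoniot conditions are $\kappa^2=1+d_-+d_+$ and
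\begin{equation}\label{eq:RH}
[z]=r\mathcal H(d_-,d_+),\qquad\mathcal H=[\ell]-\kappa[d]=-\tfrac1{24}[d]^3\bigl(1+O(|d_-|+|d_+|)\bigr).
\end{equation}
On either side, the condition $dx=(\kappa-1)\,dt$ along the shock reads
\begin{equation}\label{eq:edge}
x_\alpha\frac{d\alpha^\pm}{d\beta}=\frac{(1+c)(\kappa-c)}{\kappa+c}\,t_\beta .
\end{equation}
If $[t]=0$, then \eqref{eq:edge} propagates the remaining condition $[x]=0$.

\emph{Step 2. An ordinary differential equation.}
Let the \emph{state} consist of $(w,x)\in C^n(I)^2$ on each sheet, together with the numbers $\alpha_i^\pm$. It determines $(t,z)$: we integrate \eqref{eq:al} from $\alpha=R$ on sheet $0$, and from $\alpha_i^-$ on sheet $i$, using $[t]=0$ and \eqref{eq:RH}. Differentiating these relations in $\beta$ and inserting \eqref{eq:be} and \eqref{eq:edge}, we find for $\theta=t_\beta$ and $\zeta=z_\beta$ the linear system
\begin{equation}\label{eq:lin}
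2c\theta_\alpha=-c_\alpha\theta-c'd_\beta t_\alpha,\qquad\zeta_\alpha=-\psi\theta_\alpha-\psi'd_\beta t_\alpha,\qquad2rc\,d_\beta=\zeta+(\psi-2c\ell)\theta .
\end{equation}
Here $(\theta,\zeta)=(1,0)$ at $\alpha=R$ on sheet $0$, and at the shocks
\begin{equation}\label{eq:tr}
\Bigl[\frac{c\,\theta}{\kappa+c}\Bigr]=0,\qquad[\zeta]=\Bigl[\psi t_\alpha\frac{d\alpha}{d\beta}\Bigr]+\frac d{d\beta}(r\mathcal H).
\end{equation}
Thus $(\theta,\zeta)$ is a $C^1$ function of the state, as long as $x_\alpha(\alpha_i^\pm)>0$ and the bounds below hold. Hence \eqref{eq:be} and \eqref{eq:edge} form an ordinary differential equation in a Banach space. Along its solutions, $(\theta,\zeta)$ equals $(t_\beta,z_\beta)$ by uniqueness for the differentiated form of \eqref{eq:al}.

\emph{Step 3. A priori estimates.}
Let $s_i=\e\log\beta_i$ be the slow time of the $i$-th birth. Along the shock, $\tau_i$ is comparable to $\min\{1,s-s_i\}$. Suppose that $s\le s_*+1$, $w=2\e\phi+O(\e^{3/2})$, $x=\alpha+s\phi+O(\e^{1/2})$ and
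\begin{equation}\label{eq:nd}
[w]\asymp\e\sqrt{\tau_i},\qquad x_\alpha(\alpha_i^\pm)\asymp\tau_i .
\end{equation}
Then $r=\beta+O(1)\asymp\beta$, $d=O(\e/\beta)$ and $z=O(\e^2\beta^{-2})$. The system \eqref{eq:lin} has the form
\[
\theta_\alpha=O(\e\beta^{-1})\theta+O(\beta^{-1})\zeta,\qquad\zeta_\alpha=O(\e^2\beta^{-3})\theta+O(\e\beta^{-2})\zeta .
\]
The only term in \eqref{eq:tr} with $x_\alpha$ in the denominator is a smooth multiple of
\[
r[d]^3d_\alpha\theta/x_\alpha=O(\e^4\beta^{-3}\sqrt{\tau_i})\,\theta.
\]
Therefore
\begin{equation}\label{eq:tz}
\theta=1+O(\e\beta^{-1}),\qquad\zeta=O(\e^2\beta^{-3}).
\end{equation}
Now \eqref{eq:be} gives $w_\beta=O(\e^2\beta^{-2})$ and $x_\beta=w/2\beta+O(\e\beta^{-2})$, so that
\begin{equation}\label{eq:bur}
w=2\e\phi+O(\e^2),\qquad x=\alpha+s\phi+O(\e),\qquad x_s=\phi+O(\e+\beta^{-1}).
\end{equation}
Also \eqref{eq:edge} becomes
\begin{equation}\label{eq:edge2}
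x_\alpha\frac{d\alpha^\pm}{ds}=\pm\frac{[w]}{4\e}\bigl(1+O(\beta^{-1})\bigr).
\end{equation}
In particular $|d\alpha^\pm/d\beta|\le C\e/(\beta\sqrt{\tau_i})$.

Differentiate \eqref{eq:lin} and \eqref{eq:tr} once more in $\beta$. On the sheets, each derivative of a coefficient gains a factor $1/\beta$. At the shocks, the worst term comes from the derivative of $1/x_\alpha(\alpha^\pm)$, and it is $O(\e^4\beta^{-3}\cdot\e/(\beta\tau_i))$. Since $\e/(\beta\tau_i)\le C/\beta+C/(\beta-\beta_i)$, we obtain
\begin{equation}\label{eq:tz2}
\e^{-1}\beta|\theta_\beta|+\e^{-2}\beta^3|\zeta_\beta|\le\frac C\beta+\sum_{\beta_i<\beta}\frac C{\beta-\beta_i}.
\end{equation}

\emph{Step 4. Birth of a shock.}
Let $s_i$ be the first time at which $x_\alpha$ vanishes on sheet $i-1$ somewhere in $[a_i-1,a_i+1]$, say at $\hat a_i$. By \eqref{eq:bur}, $s_i=i+O(\e)$ and $\hat a_i=a_i+O(\e)$. Put $y=\alpha-\hat a_i$, $\tau=s-s_i$ and $p=|\omega''(0)|/2$.

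We first start sheet $i$ at a time $\tau=\tau^0>0$, with the same $(w,x)$ as sheet $i-1$. On both sheets, \eqref{eq:bur} gives
\begin{equation}\label{eq:cusp}
x_\alpha=(1+o(1))\,py^2-(1+o(1))\,\tau/i,\qquad[w]=(2+o(1))\,\e(y_++y_-)/i+O(\e\tau).
\end{equation}
Here $y_\pm=|\alpha^\pm-\hat a_i|$, and $o(1)\to0$ as $\e,\tau,y\to0$. Set $n_\pm=ipy_\pm^2/(3\tau)$. For $n_\pm$ near $1$, \eqref{eq:edge2} yields
\[
\tau\frac{d}{d\tau}\log n_\pm=\frac{1+y_\mp/y_\pm}{3n_\pm-1}-1+o(1).
\]
Hence any given small square $\max|n_\pm-1|\le n_0$ is invariant for $\tau\le\tau_0$, provided $\e$ and $\tau_0$ are small.

By \eqref{eq:cusp} and the intermediate value theorem, we can start inside this square with $[x]=0$. So \eqref{eq:nd} holds up to $\tau_0$, uniformly in $\tau^0$. Let $\tau^0\to0$ along a subsequence, using the Arzel\`a--Ascoli theorem. This may lower $n$ by one at each of the two births, which is harmless. We obtain a shock issuing from the birth point.

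As $\e\to0$, the functions $y_\pm(s)$ converge along subsequences to a solution of
\[
\Bigl(1-\frac si\omega(y_\pm)\Bigr)y_\pm'=\frac1{2i}\Bigl(\int_0^{y_+}\omega+\int_0^{y_-}\omega\Bigr),\qquad y_\pm(i)=0,
\]
for as long as \eqref{eq:nd} holds. Put $g_\pm=y_\pm-\frac si\int_0^{y_\pm}\omega$. Then $g_++g_-$ is constant and $|g_+-g_-|$ is nonincreasing. Thus $g_\pm=0$, that is, $y_\pm=B_i(s)$. Consequently \eqref{eq:nd} persists until $\alpha_2^+=\alpha_1^-$, which occurs at $s=s_*+o(1)$. Also $x_\alpha>0$ on the physical labels except at the birth points, uniformly away from them.

\emph{Step 5. The collision.}
Let $(t_3,T)$ be the collision point. In order to join sheets $0$ and $2$ by a single shock with the same $w_-$, we must, by \eqref{eq:RH}, lower $z_-$ by
\[
\Theta=(1+o(1))\,\frac T8\,[d]_1[d]_2\bigl([d]_1+[d]_2\bigr)\asymp\e^3T^{-2}.
\]
To do so, solve \eqref{eq:al} and \eqref{eq:be} on sheet $2$ with $m\in[0,\Theta]$ in place of $\beta$. At the fixed label $\alpha_2^-$ prescribe $t=t_3$ and $z=z_--m$. Then \eqref{eq:lin} starts from $(\theta,\zeta)=(0,-1)$ and gives $\theta_\alpha=-(1+o(1))x_\alpha/8T$ on the physical labels. Hence there
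\begin{equation}\label{eq:fan0}
\zeta=-1+o(1),\qquad\theta\asymp\frac{\alpha_2^--\alpha}T\asymp\frac{t-t_3}T,\qquad|\theta_m|+|\zeta_m|\le C.
\end{equation}
This is the fan. It changes the state by $O(\Theta)$. We then continue with one shock up to $\beta=5T$. The slow time increases only by $O(\e)$, so Step 3 remains valid.

\emph{Step 6. Return to $(t,r)$.}
For fixed $\beta$, the function $x$ increases strictly along the physical labels. For fixed $x$, we have $\partial t/\partial\beta=2c\theta/(1+c)>0$. So the physical parts of the sheets define a single-valued weak solution. By \eqref{eq:RI},
\begin{equation}\label{eq:PQ}
P=\frac12\Bigl(\frac\zeta\theta-\psi\Bigr),\qquad Q=\frac{(1+c)w_\alpha}{2x_\alpha}-\frac\psi2,\qquad Y=\frac{rP_\beta}{c\theta},
\end{equation}
and $J=2\theta$ in the fan. Assertions (i)--(iii) follow from \eqref{eq:nd}--\eqref{eq:tz2} and \eqref{eq:fan0}, since $\phi$ vanishes near $\alpha=1$.
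\end{proof}

\subsection{Estimates near the birth points}
Extend $\gamma_i$ to $t<t_i$ as an outgoing characteristic, and put $r_i=\gamma_i(t_i)$. The numerical constants below will matter in Section 5.

\begin{lem}\label{lem:birth}
Fix a small $l_0>0$.

{\rm(i)} We have $|Q|\le C\e$ in $\Oo$ at distance at least $l_0$ from $\gamma_1$ and $\gamma_2$. The same bound holds in all of $\Oo$ when $t\ge\sqrt{t_2t_3}$.

{\rm(ii)} On $|r-\gamma_i(t)|\le l_0$ we have $|Q|\le C+Ct_i/|t-t_i|$. If $t>t_i$ and the fan is excluded, then on this interval
\begin{equation}\label{eq:sharp}
\frac{V_t}r\le\frac{0.505}{t-t_i}+\frac Ct,\qquad\frac1{\delta_i\gamma_i}\int|U_t|^2dr\le\frac{1.01}{t-t_i}+\frac C{t\sqrt{\tau_i}}.
\end{equation}

{\rm(iii)} Let $\eta$ be small and $|t-t_i|\le\eta$. The oscillation of $U$ on $|r-r_i|\le4\eta$ is $O(\eta^{1/3})$. In the rest of $\Oo$ we have $|\partial U|\le C\eta^{-2/3}$.
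\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:PQ} and the lower bound for $x_\alpha$ away from the birth points. Near a birth point, let $o(1)$ also include the small number $n_0$ of Step 4.

For $t<t_i$, the quantity $x_\alpha$ decreases along outgoing characteristics at a rate $\asymp\e/t$, and is nonnegative at time $t_i$. So $x_\alpha\ge C^{-1}\e\log(t_i/t)$, which bounds $Q$.

By \eqref{eq:cusp}, $x_\alpha\ge(\frac23-o(1))py^2$ at all physical points near the birth point. For $t>t_i$ the labels still present satisfy $|y|\ge y_\pm$, where $py_\pm^2=(3+o(1))\tau_i/i$. Moreover
\[
V_t=(1+o(1))\frac\e{ix_\alpha},\qquad|U_t|^2=(2+o(1))V_t^2,\qquad\delta_i=(2+o(1))\frac{\e y_\pm}i,\qquad dr=(1+o(1))x_\alpha\,dy.
\]
Hence
\[
V_t\le(1+o(1))\frac\e{2\tau_i},\qquad\int|U_t|^2dr\le(4+o(1))\int_{y_\pm}^\infty\frac{3\e^2\,dy}{2i^2py^2}+C\e^2=(1+o(1))\frac{\e\delta_i}{\tau_i}+C\e^2 .
\]
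Since $\e/(t\tau_i)\le1/(t-t_i)$, this proves (ii) for small $\tau_i$. For larger $\tau_i$ we have $|Q|\le C\e$ near $\gamma_i$.

For (iii), note that $C^{-1}y^2\le x_\alpha\le C(y^2+\eta+|r-r_i|)$, and that the absorbed labels have $|y|\le C\eta^{1/2}$. Integrating in $y$, we find $|y|\le C\eta^{1/3}$ inside the strip and $|y|\ge C^{-1}\eta^{1/3}$ outside it. Now use \eqref{eq:bur} and \eqref{eq:PQ}.
\end{proof}

\section{Estimates for the reflected wave}

Fix $N\ge10$ and put $\rho=T^{-N}$. We continue $U$ into $\Oi=\{\rho\le r\le\Gamma(t)\}$, with zero initial data and the boundary condition $V(t,\rho)=0$. Thus $\sigma=D=0$ on $r=\rho$. The small cavity $r<\rho$ will only contribute an error term in Section 5.

\begin{prop}\label{prop:in}
Let $\Lambda>0$ be small, and let $\e$ be small depending on $N$ and $\Lambda$. There is $t_*\in(T+1,3T)$ with $t_*>t_3+1$ such that the solution exists in $\Oi$ for $t\le t_*$ and has the following properties, with $C$ independent of $N$.
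\begin{itemize}
\item[\rm(i)] $|\sigma|\le\Lambda$ and $|P|+|Q|\le CT$. On $r=\rho$ we have $|P|\le\Lambda$.
\item[\rm(ii)] $\displaystyle\int_0^{t_*}\sup_r\frac{\max\{V_t,0\}}r\,dt\le\frac C\e$.
\item[\rm(iii)] At time $t_*$, we have $|d|\ge\Lambda/50$ on an interval of length $T^{-6}/4$ contained in $\{r\ge T^{-6}\}$.
\end{itemize}
\end{prop}

In the rest of this section constants may depend on $N$. Note that $\log(T/\rho)\le C/\e$. We denote by $q$ the time at which an incoming characteristic arrives at $r=\rho$. Let $q_1,q_2$ be the arrival times of the characteristics through the birth points. Let $q_3,q_4$ be those of the head $m=0$ and the tail $m=\Theta$ of the fan, and put $q_0=0$.

\subsection{Regularity near the centre}
\begin{lem}\label{lem:centre}
Let $q_j<q'\le q_{j+1}$ and $\mathcal T=\{q_j<q\le q',\ r\le(t-q_j)/2\}$. Suppose that $|P|,|Q|\le M$ in $\mathcal T$, and that $|Y|\le M'$ on the side $r=(t-q_j)/2$, where $M'\le CM$ and $M$ is small. Then in $\mathcal T$
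\[
|Y|+|D|\le\frac{CM'r}{t-q_j},\qquad|A|\le\frac{M\rho}r+\frac{CM'r}{t-q_j}.
\]
Moreover, $P$ varies by at most $CMM'$ along an incoming characteristic in $\mathcal T$.
\end{lem}
\begin{proof}
A backward outgoing characteristic stays in $\mathcal T$ until it reaches $r=\rho$. A backward incoming one leaves through $r=(t-q_j)/2$. Along both, $t-q_j$ changes by a factor of at most $3$. By \eqref{eq:ric}, $|\sigma|\le M$.

Let $\mathcal M=\sup_{\mathcal T}|Y|(t-q_j)/r$. Integrating \eqref{eq:AD} outwards from $r=\rho$ gives
\[
|D|\le\frac{C\mathcal Mr}{t-q_j},\qquad|A|\le\frac{M\rho}r+\frac{C\mathcal Mr}{t-q_j}.
\]
So $\int|A|\,d\log r\le C(M+\mathcal M)$ along incoming characteristics in $\mathcal T$. By \eqref{eq:Y},
\[
L_-(Y/r)=-3kA\,Y/r+O(|AD|/r),
\]
and hence $\mathcal M\le Ce^{C(M+\mathcal M)}\bigl(M'+(M+\mathcal M)\mathcal M\bigr)$. When $\mathcal T$ first becomes nonempty, $\mathcal M\le2M'$. By continuity in $q'$, we conclude that $\mathcal M\le CM'$. The last claim follows from $L_-P=-kAD$.
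\end{proof}

\subsection{Proof of Proposition \ref{prop:in}}
\emph{Step 1. Ahead of the fan.}
On $\Gamma$ we have $|P|\le C\e^2$. Suppose that $|P|,|Q|\le\e^{7/4}$. Then $|\sigma|\le\e^{7/4}$ by \eqref{eq:ric}. Along a whole characteristic, $P$ or $Q$ changes by at most $C\e^{7/2}\log(T/\rho)\ll\e^2$. Since $Q=P$ on $r=\rho$, a continuity argument gives
\begin{equation}\label{eq:bg}
|P|+|Q|+|\sigma|\le C\e^2\qquad(q\le q_3).
\end{equation}
By \eqref{eq:J}, differences of arrival times are comparable to differences of crossing times on $\Gamma$. Integrating \eqref{eq:Y} from $\Gamma$, we get $|Y|\le C\e^2\bigl(1+\sum_{j=1,2,\ q_j<q}r/(q-q_j)\bigr)$. So Lemma \ref{lem:centre} applies for $j=0,1,2$, with $M=M'=C\e^2$.

\emph{Step 2. The fan.}
Put
\[
b(r)=\frac2{\log(T/r)},\qquad r_m=\frac m\e+\rho .
\]
For $\rho\le r\le1$ we have $b\asymp\e$, and $b<\e/2$ because $s_*>4$. We argue by continuity in $m$, under the assumptions
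\begin{equation}\label{eq:boot}
P\le-\tfrac12b(\rho),\qquad\tfrac12\le|PJ|\le2,\qquad|Q|\le\e,\qquad|\sigma|\le\Lambda,\qquad|P|\le\e\ \text{ for }r\le1 .
\end{equation}
The same estimates, run inwards along the head, start the argument.

Since $dr=\frac c2J\,dm$, an outgoing characteristic travels a distance at most $Cm/\e$ inside the fan before it reaches the label $m$, and $\int|P|\,dr\le Cm$ along it. By \eqref{eq:ric} and \eqref{eq:bg},
\begin{equation}\label{eq:sig}
|\sigma|\le C\e^2+Cm/r,\qquad\text{and}\quad|\sigma|\le\e\ \text{ for }r\le1 .
\end{equation}
Also $q-q_3=\int_0^mJ|_{r=\rho}\,dm\asymp m/\e$.

Fix a large $C_1$. Divide the fan into the \emph{far zone} $r\ge C_1r_m$, the region $\mathcal T$ of Lemma \ref{lem:centre} with $j=3$, and the remaining \emph{middle zone}. In the middle zone $q-q_3\le4r$, so that $r\asymp r_m$ there.

In the far zone, the backward outgoing characteristic reaches the head at a radius at least $r/2$. Along it, $\int|P|\,d\log r\le Cm/r\le C\e$. Hence \eqref{eq:ric} and \eqref{eq:bg} give
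\[
|Q|\le C\e^2.
\]
Along an incoming characteristic,
\[
L_-(1/P)=k(1-\sigma/P)(1-Q/P).
\]
In the far zone $|\sigma/P|+|Q/P|\le C\e+Cm/(\e r)$. This is at most $1/2$, and its integral in $\log r$ is bounded. So $-1/P$ increases inwards, $|P|\le CT$, and $-1/P=\frac12\log(T/r)+O(1)$. In the middle zone $P$ changes by $O(\e^2)$.

Next let $\Xi=Y/(rP^3)$, which is bounded on $\Gamma$. By \eqref{eq:ric} and \eqref{eq:Y},
\[
L_-\Xi=-3k\frac{AQ}P\,\Xi+\frac{k(2+7kA)AD}{rP^3}=O(|Q|)\,\Xi+O\Bigl(\frac1{\e r}\Bigr),
\]
because $|A|+|D|\le C|P|$. Outside $\mathcal T$ we have $\int|Q|\,d\log r\le C\e$. Therefore $|\Xi|\le C+C/(\e r)$ there, and $|Y|\le C\e^2$ for $r\le1$.

Lemma \ref{lem:centre} now applies with $M=\e$ and $M'=C\e^2$. We obtain
\begin{align}
&P=-b(\max\{r,r_m\})+O(\e^2)&&\text{for }r\le1,\label{eq:Pb}\\
&Q=P+O(\e^2),\qquad\sigma=P+O(\e^2+\e\rho/r)&&\text{in }\mathcal T.\label{eq:inT}
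\end{align}
By \eqref{eq:J}, $\log|PJ|$ changes by $O(\e)$ in each of the three zones. In the far zone this uses \eqref{eq:sig}, and in $\mathcal T$ it uses the bound for $D$.

It remains to bound $Q$ in the middle zone, where an outgoing characteristic may stay for a long range of $\log r$. Wherever it enters this zone, $|Q|\le b(r)+O(\e^2)$ by the estimates above. Inside the zone $P=-b(r)+O(\e^2)$. Moreover $-b(r)-C\e^2\le\sigma\le C\e^2$, by \eqref{eq:ric}, \eqref{eq:Pb} and the monotonicity of $b$. Recall that
\[
L_+Q=-k(Q-\sigma)(Q-P),\qquad L_+b=\tfrac12b^2 .
\]
If $Q=\frac32b$, then $L_+Q<0$. If $Q=-\frac32b$, then
\[
L_+Q\ge-\tfrac38b^2-C\e^3>-\tfrac34b^2=L_+\bigl(-\tfrac32b\bigr).
\]
Hence $|Q|<\frac32b<\frac34\e$. All the assumptions \eqref{eq:boot} have been improved, so the fan exists up to $m=\Theta$.

\emph{Step 3. The tail.}
The functions $Q$ and $\sigma$ are continuous across the tail. In this step $P$ denotes the limit from behind. It solves $L_-P=-k(P-\sigma)(P-Q)$, and $P=O(\e^2)$ on $\Gamma$. By \eqref{eq:sig} and the bounds for $Q$, we still have $P=O(\e^2)$ when the tail enters $\mathcal T$. This happens at a radius $r_0\asymp r_\Theta=T^{-2+o(1)}$.

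Put $b_*=b(r_\Theta)=(\frac23+o(1))/\log T$. For $\rho/\e\le r\le r_0$, both $Q$ and $\sigma$ equal $-b_*+O(\e^2)$, by \eqref{eq:Pb} and \eqref{eq:inT}. Therefore
\[
-L_-(P+b_*)=\bigl(\tfrac12+O(\e)\bigr)(P+b_*)^2,\qquad(P+b_*)\big|_{r=r_0}=(1+O(\e))\,b_* .
\]
The solution of this equation blows up when $\log(r_0/r)=(3+o(1))\log T$, that is, at $r=T^{-5+o(1)}$.

\emph{Step 4. Behind the tail.}
Solve the Goursat problem between the tail and $\Gamma$ for as long as $|P|,|Q|<\Lambda$, and let $t_*$ be the end of this time interval. By Step 3, $t_*$ comes before the tail reaches $r=T^{-6}$. In particular $t_*<3T$. In this region $|\sigma|\le\Lambda$ by \eqref{eq:ric}, and
\begin{equation}\label{eq:IV}
r\ge\max\{T^{-6},(q_4-t)/2\},\qquad q_4-t_*\ge T^{-6}/2 .
\end{equation}

An outgoing characteristic that crosses the tail at radius $r'$ stays in $r\le3r'$ until time $t_*$. Hence $|Q|\le\e+C\Lambda^2\le\Lambda/10$. Equation \eqref{eq:Y} reads $L_-Y=(1+O(\Lambda))Y+O(\Lambda^2)$, and we integrate it towards smaller $r$. So $|Y|\le C\Lambda^2$, and
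\begin{equation}\label{eq:Pr}
|rP_r|=\tfrac12|Y+L_-P|\le C\Lambda^2 .
\end{equation}
The constants multiplying $\Lambda^2$ are absolute.

Thus at time $t_*$ we must have $|P|=\Lambda$ at some radius $r_*\ge T^{-6}$. Since $P=O(\e^2)$ on $\Gamma$, \eqref{eq:Pr} shows that $4r_*\le\Gamma(t_*)$, which also forces $t_*\ge t_3+T/4$. It further shows that $P$ has one sign and $|P|\ge\Lambda/2$ on $[r_*,2r_*]$. By \eqref{eq:Ut}, $r\sigma$ is monotone there, with slope at least $\Lambda/5$ in absolute value. So $|\sigma|\ge\Lambda/40$ on the first or the last quarter of this interval. This proves (iii), and (i) has already been shown.

\emph{Step 5. Proof of (ii).}
Let $\varrho(t)=\min_{0\le j\le4}|t-q_j|$. Consider a point ahead of the tail. If $r\le\varrho(t)/2$, it lies in one of the regions $\mathcal T$, and $|D|/r\le C\e^2/(t-q_j)$. Otherwise we use $D\le C\e$, which holds in the fan because $P<0$ there. In both cases
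\[
V_t/r\le C\e/(\rho+\varrho(t)).
\]
The time integral of this bound is at most a constant depending on $N$, hence at most $1/\e$ for small $\e$.

Behind the tail, \eqref{eq:IV} gives $V_t/r\le C\Lambda/(q_4-t)$. The time integral of this is at most $C\log T$, with $C$ independent of $N$. \qed

\section{Large strain for small viscosity}

Extend $U$ to $r<\rho$ by $V=0$ and $Z=Z(t,\rho)$. Let $U^\nu$ be the solution of \eqref{eq:p} with $\nu>0$ and the same initial data, and put $d_*=\Lambda/100$. In this section $C$ is independent of $N$, and $\CC$ denotes any quantity of the form $e^{C/\e}$.

\begin{prop}\label{prop:vis}
Let $\Lambda$ be small. There is $\vartheta>0$ such that the following holds for large $N$ and for $\e$ small depending on $N$. If $0<\nu\le\rho$, and $U^\nu$ exists on $[0,t_*]$ with $|V^\nu|\le d_*r$, then
\[
\int_\rho^{\Gamma(t_*)}|V^\nu-V|^2(t_*,r)\,dr\le\CC\rho^\vartheta .
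\]
\end{prop}

\subsection{The comparison function}
Let $\vartheta_0>0$ be small, and put $\eta_j=\rho^{\vartheta_0^j}$ for $j=1,2,3$. We call a quantity \emph{negligible} if it is $O(\CC\eta_1^{-C}\rho)$. For small $\vartheta_0$ and large $N$, such a quantity is at most $\rho^{1/2}$. We write $\varpi(t)$ for any nonnegative function with $\int_0^{t_*}\varpi\,dt\le C/\e$. We modify $U$ in three steps, all inside $\Oo$.

\emph{Windows.} Put $r_3=T$. For $|t-t_j|\le\eta_j$, replace $U$ on $|r-r_j|\le4\eta_j$ by the linear interpolant of its boundary values. Call the result $U^\sharp$, and call its shocks \emph{active}. Away from these shocks, $|\partial U^\sharp|\le\CC/\eta_1$.

\emph{Layers.} Let $l=l_1\e\log(t_3/t)$ for $t<t_3$, and $l=l_1$ for $t>t_3$. Let $\chi$ be a smooth cut-off, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For an active shock put $\chi_i=\chi((r-\gamma_i)/l)$. We fix $l_1$ so small that the support of $\chi_i$ lies in $|r-\gamma_i|<l_0$ and stays at distance at least $10l$ from $\Gamma$ and from the other curve $\gamma_j$. Define
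\[
y_i=\frac1{1+e^{-(r-\gamma_i)/h_i}},\qquad h_i=\frac{\nu\kappa_i\gamma_i}{\delta_i},
\]
\[
\bar U=U^\sharp+\sum_i\delta_i\,(1_{r>\gamma_i}-y_i)\,\chi\Bigl(\frac{4(r-\gamma_i)}l\Bigr)\,(1,-\kappa_i),
\]
where the sum is over the active shocks. The function $\bar U$ is continuous in $r$. The width $h_i$ is negligible, and so is the effect of the cut-off in the last formula. The function $V_--\delta y$ is the exact viscous profile: it solves
\begin{equation}\label{eq:prof}
\nu\kappa V_r=(V-V_-)(V-V_+)/\gamma=S(\gamma,V)-S(\gamma,V_\pm)-\kappa^2(V-V_\pm).
\end{equation}

\emph{Shifts.} Since \eqref{eq:p} is autonomous, we shift in time. Put
\[
\tilde U(t,r)=\bar U(t+\xi,r),\qquad\xi=\sum_iX_i(t)\chi_i(t,r),\qquad(e,f)=U^\nu-\tilde U.
\]
At the shifted time we use the same formula for $\bar U$ as at time $t$. From now on $y_i,\delta_i,\kappa_i,\gamma_i$ are evaluated at time $t+X_i$, except in $\chi_i$. Let $\av\cdot_i$ and $\Var_i$ be the mean and variance for the normalized measure $\partial_ry_i\,dr$ on $|r-\gamma_i|\le l/4$. The mass outside this interval is negligible.

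The shift $X_i$ starts from $0$ whenever the shock becomes active, and solves
\[
\dot X_i=\av e_i/\gamma_i .
\]
In $\Oo$ we have $|e|\le2d_*r$, so $|\dot X_i|\le3d_*$. We work under the assumption
\begin{equation}\label{eq:Xb}
|X_i|\le d_*l,
\end{equation}
which will be recovered at the end. It implies that $\chi_i=1$ on the layer, and that $|\xi_t|+|\xi_r|\le Cd_*$.

\begin{lem}\label{lem:res}
Between the end points of the windows,
\[
\tilde V_t=\tilde Z_r+F_1,\qquad\tilde Z_t=\bigl(S(r,\tilde V)+\nu\tilde Z_r+G\bigr)_r+F_2 .
\]
Here $|G|\le\CC\eta_1^{-C}\nu$, $G$ is supported in $\rho\le r\le5T$, and
\[
(F_1,F_2)=F^0+F^w+F^\chi+\sum_i\dot X_i\chi_i\bar U_t .
\]
The quantity $\|F^0\|_{L^2}^2$ is negligible, and $\|F^\chi\|_{L^2}\le\sqrt\e\,\varpi\sum_i|X_i|$. The term $F^w$ vanishes outside the windows. In window $j$ we have $\|F^w\|_{L^2}^2\le C\eta_j^{-1/3}$ for $j=1,2$, and $\|F^w\|_{L^2}^2\le C\eta_3^{-1}$ for $j=3$.
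\end{lem}
\begin{proof}
Away from the layers we take $G=-\nu\tilde Z_r$. The cavity contributes $(0,P(t,\rho))1_{r<\rho}$ to $F^0$. The bounds for $F^w$ follow from Lemma \ref{lem:birth}(iii). For $j=3$ we use instead that $U$ is bounded and that the strip contains both shocks and the fan.

Near an active shock, $U$ is a weak solution. Before shifting we may therefore take
\[
F^0=(\partial_t+\kappa\partial_r)(\bar U-U),\qquad G=S(r,V)+\kappa^2(\bar V-V)-S(r,\bar V)-\nu\bar Z_r .
\]
The derivative $\partial_t+\kappa\partial_r$ annihilates $r-\gamma$. Hence $|F^0|\le\CC\eta_1^{-C}e^{-|r-\gamma|/2h}$. By \eqref{eq:prof}, $G$ vanishes if $U$ is replaced by its one-sided limits and $S(r,\cdot)$ by $S(\gamma,\cdot)$. So $|G|\le\CC\eta_1^{-C}(\nu+|r-\gamma|e^{-|r-\gamma|/h})$.

The shift adds $(\xi_t\bar V_t-\xi_r\bar Z_t,\ \xi_t\bar Z_t-\xi_rc^2\bar V_t)$ to $(F_1,F_2)$, and there is no layer on the support of $\xi_r$. We have
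\[
\partial_t\chi_i=-c\,\partial_r\chi_i+O\bigl(\e/(tl)\bigr),\qquad Z_t+cV_t=P,
\]
and $|Q|\le C\e$ on the support of $\partial_r\chi_i$. So the part that does not contain $\dot X_i$ is $O\bigl(|X_i|l^{-1}(|P|+\e^2/t)\bigr)$ there. By Proposition \ref{prop:out}(i), its $L^2$ norm is at most
\[
C|X_i|\Bigl(\frac{\e^2}{t\sqrt l}+\Bigl(\frac{\Theta T}{t-t_3}\Bigr)^{1/2}1_{t_3<t<t_3+C}\Bigr).
\]
The time integral of the bracket is $O(\e)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:vis}}
Put $\varsigma_i=\delta_i/\gamma_i$, $K=100$ and
\[
a=1+K\sum_i\varsigma_iy_i,\qquad H=\frac{f^2}2+\Bigl(1+\frac{2\tilde V}r\Bigr)\frac{e^2}2+\frac{e^3}{3r},\qquad g=S(r,V^\nu)-S(r,\tilde V).
\]
Define
\[
\EE=\int_0^\infty aH\,dr+\e\sum_iX_i^2 .
\]
We have $H\asymp e^2+f^2$. In $\Oo$, more precisely, $2H=(1+O(d_*))(e^2+f^2)$ and $g=(1+O(d_*))e$. Since $H_t=ff_t+ge_t+\tilde V_te^2/r$ and $g=f_r=G=0$ at $r=0$,
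\begin{equation}\label{eq:re}
\begin{split}
\frac d{dt}\int aH\,dr=\int\Bigl\{&a_tH-a_rfg+a\frac{\tilde V_t}re^2-\nu af_r^2\\
&-\nu a_rff_r+(af)_rG-a(gF_1+fF_2)\Bigr\}dr .
\end{split}
\end{equation}
By Proposition \ref{prop:out}(ii),
\[
a_t=-K\sum_i(1+\dot X_i)\kappa_i\varsigma_i\partial_ry_i+O(\varpi).
\]
Also, up to a term whose squared $L^2$ norm is negligible,
\begin{equation}\label{eq:split}
\bar U_t=U^\sharp_t+\sum_i\kappa_i\delta_i\,\partial_ry_i\,(1,-\kappa_i),
\end{equation}
where $U_t^\sharp$ is the pointwise derivative. The error in \eqref{eq:split} may be treated like $F^0$, since $|e|/r$ is bounded.

\emph{Step 1. The layers.}
We drop the index $i$. Using $y$ as a variable, we have $\partial_ry=y(1-y)/h$. We recall the inequality
\[
\int_0^1|f-\av f|^2dy\le\frac12\int_0^1y(1-y)f_y^2\,dy,
\]
which also holds on subintervals with their own means. It follows by applying the Cauchy--Schwarz inequality to $f(y)-f(y')$. Thus
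\[
\nu\int_{|r-\gamma|\le l/4}f_r^2\,dr\ge(2-C\e)\,\varsigma\Var f .
\]

Collect the terms of \eqref{eq:re} that contain $\partial_ry$ through $a_tH-a_rfg$ or through \eqref{eq:split}, and add three quarters of the dissipation. Their sum is at most
\begin{equation}\label{eq:layer}
\varsigma\Bigl\{-\frac K2\av{(e+f)^2}+\av{e^2}-\av e\av{e-f}-\frac32\Var f+C(d_*+\e)\av{e^2+f^2}\Bigr\}.
\end{equation}
Here the first three terms come from the weight, from $\tilde V_te^2/r$ and from the shift, respectively. Now
\begin{align*}
\av{e^2}-\av e\av{e-f}&=\Var e-\av e^2+\av e\av{e+f}\\
&\le\tfrac54\Var f-0.99\av e^2+30\av{(e+f)^2}.
\end{align*}
Furthermore $\av{e^2+f^2}\le C(\av e^2+\Var f+\av{(e+f)^2})$ and $\varsigma\av e^2=\delta\gamma\dot X^2$. For small $d_*$, the expression \eqref{eq:layer} is therefore at most
\begin{equation}\label{eq:good}
-0.95\,\delta\gamma\dot X^2-C^{-1}\varsigma\av{e^2+f^2}.
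\end{equation}

Since $\nu a_r\le C\sum\varsigma_i^2$, the terms $\nu a_rff_r$ and $(af)_rG$ are absorbed by the last quarter of the dissipation and the last term of \eqref{eq:good}. The remainder is negligible, because $\nu^{-1}\|G\|_{L^2}^2$ is. We also have
\[
\frac d{dt}(\e X^2)\le0.05\,\delta\gamma\dot X^2+\frac{20\e}{\delta\gamma}\,\EE,
\]
and $\e/(\delta_i\gamma_i)\le C/(t\sqrt{\tau_i})=\varpi$.

\emph{Step 2. The remaining terms.}
By Lemma \ref{lem:res}, $F^0$ and $F^\chi$ contribute $\varpi\EE$ plus a negligible quantity. The part $\dot X\chi U^\sharp_t$ of the residual contributes at most
\[
0.9\,\delta\gamma\dot X^2+\frac{2+Cd_*}{3.6}\,\frac{\|\chi U_t\|_{L^2}^2}{\delta\gamma}\,\EE .
\]
The first term is absorbed by what remains of \eqref{eq:good}. We bound the second by \eqref{eq:sharp} where $\chi=1$, and by Lemma \ref{lem:birth}(i) elsewhere. The fan adds the rate $C\Theta/(\e(t-t_3))$ for $t\ge t_3+\eta_3$, which is of type $\varpi$.

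It remains to bound the part of $a\tilde V_te^2/r$ that comes from $U^\sharp_t$. In $\Oi$ it contributes $\varpi\EE$, by Proposition \ref{prop:in}(ii). In $\Oo$ we use Lemma \ref{lem:birth} and $e^2\le(2+Cd_*)H$. In the fan $V_t\le C\e$, since $P<0$.

Near shock $i$, the shifted time satisfies $t+\xi-t_i\ge(1-3d_*)(t-t_i)$. The total coefficient of $1/(t-t_i)$ after the $i$-th birth is therefore at most
\[
(1+Cd_*)\Bigl(2\cdot0.505+\frac{1.01}{1.8}\Bigr)<\frac85 .
\]
Thus, outside the windows,
\begin{equation}\label{eq:gr}
\frac{d\EE}{dt}\le\Bigl(\varpi+\sum_{i=1,2}\Bigl\{\frac{C\,1_{t<t_i}}{t_i-t}+\frac85\,\frac{1_{t>t_i}}{t-t_i}\Bigr\}\Bigr)\EE+\rho^{1/2}.
\end{equation}

\emph{Step 3. The windows.}
In window $j$, the term $F^w$ contributes at most $\EE/\eta_j+C\eta_j\|F^w\|_{L^2}^2$. For $j=1,2$, the $j$-th singular rate in \eqref{eq:gr} is replaced by $C/\eta_j$, by Lemma \ref{lem:birth}(iii). The shift $X_1$ is carried through the second window unchanged.

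At the ends of window $j$ the comparison function switches. The change is supported in the strip, apart from a negligible layer term. Its squared $L^2$ norm is $O(\eta_j^{5/3})$ for $j=1,2$ and $O(\eta_3)$ for $j=3$. Here we note that the supports of $\chi_1$ and $\chi_2$ lie in the third strip at time $t_3-\eta_3$. Altogether,
\begin{equation}\label{eq:win}
\begin{split}
\EE(t_j+\eta_j)&\le\CC\bigl(\EE(t_j-\eta_j)+\eta_j^{5/3}\bigr)\qquad(j=1,2),\\
\EE(t_3+\eta_3)&\le\CC\bigl(\EE(t_3-\eta_3)+\eta_3\bigr),
\end{split}
\end{equation}
and the same bounds hold inside the windows.

\emph{Step 4. Conclusion.}
We have $\EE(0)=0$. The decisive fact is that $\frac53-\frac85=\frac1{15}>0$. For small $\vartheta_0$ and then large $N$, \eqref{eq:gr} and \eqref{eq:win} give successively
\begin{align*}
\EE&\le\CC\eta_1^{-C}\rho^{1/2}\le\eta_1^{5/3}&&\text{for }t\le t_1-\eta_1,\\
\EE&\le\CC\eta_1^{1/15}\eta_2^{-C}\le\eta_2^{5/3}&&\text{for }t\le t_2-\eta_2,\\
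\EE&\le\CC\eta_2^{1/15}\le\eta_3^4&&\text{for }t\le t_3-\eta_3,\\
\EE&\le\CC\eta_3&&\text{for }t\le t_*.
\end{align*}
We have $|X_i|\le(\EE/\e)^{1/2}$. Before the third window $l\ge\eta_3/\CC$, and after it $l=l_1$. So these bounds strictly improve \eqref{eq:Xb}. Finally $\tilde U=U$ in $\Oi$, and the proposition follows with $\vartheta=\vartheta_0^3$. \qed

\subsection{Proof of Theorem \ref{thm:1}}
Fix $\Lambda$ as in Propositions \ref{prop:in} and \ref{prop:vis}. Since $\log T\asymp1/\e$, we can fix $N$ so large that $\CC\rho^\vartheta<T^{-19}$. Put $C_*=2s_*N$. For small $\e$ we have $e^{-C_*/\e}\le\rho$ and $t_*\le e^{C_*/\e}$.

Let $\nu\le e^{-C_*/\e}$, and suppose that $|\dv u|\le d_*$ for as long as the solution exists in $[0,t_*]$. By Lemma \ref{lem:loc}, it then exists on all of $[0,t_*]$. On the interval of Proposition \ref{prop:in}(iii) we have $|V^\nu-V|\ge d_*r\ge d_*T^{-6}$. Hence
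\[
\int_\rho^{\Gamma(t_*)}|V^\nu-V|^2dr\ge\tfrac14d_*^2\,T^{-18}>T^{-19}
\]
for small $\e$. This contradicts Proposition \ref{prop:vis}. \qed

\section{Global existence of solutions}

We prove Theorem \ref{thm:2}. The solenoidal part of $u$ solves a linear equation, and its gradient is $O(\e)$ in $H^2$, uniformly in $t$ and $\nu$. The curl-free part $v$ satisfies $\Delta v=\nabla d$, so that
\[
\partial_t^2v-c^2\Delta v-\nu\Delta\partial_tv=0 .
\]
Let $v_a$ denote the result of applying $|a|\le8$ of the fields $\partial_j$ and $x_j\partial_k-x_k\partial_j$ to $v$. These functions have finite energy on the interval of existence, by the argument of Lemma \ref{lem:loc}. Put $p_n=\sum_{|a|\le n}|\partial v_a|$. Then
\[
\partial_t^2v_a-\dv(c^2\nabla v_a)-\nu\Delta\partial_tv_a=N_a,\qquad|N_a|\le Cp_4p_8 .
\]
The weighted Sobolev inequality \cite{KSS} gives $\av x\,p_4\le C\|p_8\|_{L^2}$, where in this section $\av x=(1+|x|^2)^{1/2}$.

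\subsection{Estimates up to time $\nu^{-6}$}
Assume that $|d|\le1/8$. Multiply the equation for $v_a$ by $\partial_tv_a-\frac\nu4\Delta v_a$. We obtain a functional $E_a\asymp\|\partial v_a\|_{L^2}^2+\nu^2\|\Delta v_a\|_{L^2}^2$ such that
\begin{equation}\label{eq:en}
\begin{split}
\frac{dE_a}{dt}+\frac\nu8\|\nabla\partial v_a\|_{L^2}^2\le{}&\int\bigl(|d_t||\nabla v_a|^2+|N_a||\partial_tv_a|\bigr)dx\\
&+C\nu\|N_a+2\nabla d\cdot\nabla v_a\|_{L^2}^2 .
\end{split}
\end{equation}
Define
\[
\mathcal A=\sum_a\Bigl(\sup_{[0,t]}E_a+\nu\int_0^t\|\nabla\partial v_a\|_{L^2}^2\Bigr),\qquad\mathcal K=\sum_a\int_0^t\!\!\int\Bigl(\frac{|\partial v_a|^2}{\av x}+\frac{|v_a|^2}{\av x^3}\Bigr).
\]
As long as $\mathcal A$ is small, \eqref{eq:en} gives
\begin{equation}\label{eq:AK}
\mathcal A\le C\e^2+C\mathcal A^{1/2}\mathcal K .
\end{equation}

For $\varrho\ge1$ we use the multiplier $Mv_a=(x\cdot\nabla v_a+v_a)/(r+\varrho)$ of \cite{MS}. For the flat wave operator, the resulting space-time integral is at least
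\[
\mathcal K_\varrho=\int_0^t\!\!\int\Bigl(\frac{\varrho\,|\partial v_a|^2}{2(r+\varrho)^2}+\frac{\varrho\,|v_a|^2}{r(r+\varrho)^3}\Bigr).
\]
The boundary terms are $O(\mathcal A)$ by Hardy's inequality. Next,
\[
|\nabla Mv_a|\le C\Bigl(|\nabla^2v_a|+\frac{|\nabla v_a|}{r+\varrho}+\frac{|v_a|}{(r+\varrho)^2}\Bigr).
\]
Since $\nu\le1\le\varrho$, the viscous term $\nu\iint\nabla\partial_tv_a\cdot\nabla Mv_a$ is at most $C\mathcal A+\frac12\mathcal K_\varrho$.

After integration by parts, the term $\dv(2d\nabla v_a)$ contributes at most
\[
C\iint\Bigl(|\nabla d|+\frac{|d|}{\av x}\Bigr)\Bigl(|\nabla v_a|^2+\frac{|v_a|^2}{\av x^2}\Bigr)\le C\mathcal A^{1/2}\mathcal K,
\]
and $N_a$ obeys the same bound. Sum over dyadic $\varrho\le2+t$, and use Hardy's inequality for $|x|\ge2+t$. This gives
\[
\mathcal K\le C\log(2+t)\,\bigl(\mathcal A+\mathcal A^{1/2}\mathcal K\bigr).
\]
Together with \eqref{eq:AK}, a continuity argument yields $\mathcal A\le C\e^2$ as long as $\e\log(2+t)$ is small. If $c_*$ is small, this covers $t\le\nu^{-6}$. In particular there is a time $t_0\le\nu^{-6}$ at which
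\begin{equation}\label{eq:t0}
\sum_a\|\nabla\partial v_a(t_0)\|_{L^2}^2\le C\e^2\nu^5 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:2}}
For $t\ge t_0$ we use only translations. Put $W=\nabla\partial v$, and let $\mathcal B$ be the sum of the $E_a$ over the spatial derivatives of orders $1$, $2$ and $3$. Then $\|W\|_{H^2}^2\le C\mathcal B$, and $\mathcal B(t_0)\le C\e^2\nu^5$ by \eqref{eq:t0}. From \eqref{eq:en},
\[
\frac{d\mathcal B}{dt}+\frac\nu C\|\nabla W\|_{H^2}^2\le C\|W\|_{W^{2,3}}^3+C\mathcal B\|\nabla W\|_{H^2}^2 .
\]
The energy $\int(\frac12|\partial_tv|^2+\frac12d^2+\frac13d^3)\,dx$ is nonincreasing, so $\|\partial v\|_{L^2}\le C\e$. By the Gagliardo--Nirenberg inequality and $\|W\|_{L^2}^2\le C\|\partial v\|_{L^2}\|\nabla W\|_{L^2}$,
\[
\|W\|_{W^{2,3}}^3\le C\bigl(\e^{1/2}\mathcal B^{1/4}+\mathcal B^{1/2}\bigr)\|\nabla W\|_{H^2}^2 .
\]
At time $t_0$ the coefficient on the right is $O(\e\nu^{5/4})$, which is much smaller than $\nu$. By continuity, $\mathcal B$ is nonincreasing for $t\ge t_0$. Hence $\|\nabla v\|_{L^\infty}\le C\|W\|_{H^1}\le C\e$ throughout the interval of existence, and Lemma \ref{lem:loc} shows that the solution is global. \qed

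\end{document}
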